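# Finding p-means on compact manifolds with limited memory: the optimal rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well the $p$-means of a probability measure $\nu$ on a compact Riemannian manifold of dimension $m$ can be found by an algorithm which reads $n$ independent samples once and keeps $S$ bits in memory. For every manifold, every $p\ge1$ and every $\nu$, one can minimize the Fréchet function up to an error
$$\max\Big\{n^{-1/2},\ n^{-\frac2{m+1}}S^{-\frac{m^2+3}{2m(m+1)}}\Big\},$$
neglecting logarithmic factors. On real projective space no algorithm does better, whatever $n$ and $S$. Thus $O(\ln^2n)$ bits suffice to compete with the empirical $p$-mean in dimension at most three, whereas in higher dimension about $n^{m(m-3)/(m^2+3)}$ bits are sufficient and can be necessary. The obstruction comes from the cut locus, and it disappears on spheres. The algorithm is a depth-first multilevel Monte Carlo search. The lower bound relies on a truncation of likelihood ratios along dyadic time intervals and on an estimate for the Radon transform.

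## 1. Introduction

Recursive algorithms for $p$-means were introduced to avoid storing the data. This paper computes what is lost by not storing them, up to logarithmic factors, in every dimension and for every amount of memory.

### 1.1. The notions of p-mean and of recursive algorithm

Let $M$ be a compact connected smooth Riemannian manifold without boundary, with dimension $m\ge1$, distance $d$ and normalized volume $\lambda$. Fix $p\in[1,\infty)$. To a probability measure $\nu$ on $M$ we associate
$$U_p(x):=\int d^p(x,y)\,\nu(dy),\qquad \mathcal E_\nu(x):=U_p(x)-\min_MU_p .$$
The $p$-means of $\nu$ are the global minima of $U_p$, and $\mathcal M_p$ denotes their set. The measure is known only through independent observations $Y_1,Y_2,\dots$ with law $\nu$.

We judge a point by its *excess* $\mathcal E_\nu$. Indeed, $p$-means need not be unique, and their location cannot be estimated uniformly in $\nu$ [13]. By Dudley's entropy bound, a $p$-mean of the empirical measure of $Y_1,\dots,Y_n$ has expected excess $O(n^{-1/2})$, uniformly in $\nu$. But it is a function of the whole sample and has to be recomputed when new data arrive.

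This drawback led Arnaudon and Miclo [2, 3] to algorithms which use each observation once and then forget it. The following definition, in the tradition of [12], covers all such procedures once their state is recorded with finite precision.

**Definition 1.1.** An *$(n,S)$-algorithm* has a set $\mathcal V$ of at most $2^S$ states and a fixed initial state $V_0$. For $t=1,\dots,n$, the state $V_t$ is drawn from a Markov kernel depending only on $(t,V_{t-1},Y_t)$. The output $X\in M$ is drawn from a Markov kernel depending only on $V_n$.

Throughout, $C$ and $c$ denote positive constants which depend only on $M$ and $p$ and may change from line to line. We write $\nu[g]:=\int g\,d\nu$.

### 1.2. The case of a general manifold

For $n\ge3$ and $s\ge1$, set
$$\varphi_m(n,s):=\max\Big\{n^{-1/2},\ n^{-\frac2{m+1}}\,s^{-\frac{m^2+3}{2m(m+1)}}\Big\}.$$

**Theorem 1.1.** *For all $n\ge3$ and $s\ge1$, there is an $(n,S)$-algorithm with $S\le Cs\ln^2n$ such that, for every probability measure $\nu$ on $M$,*
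$$\mathbb P\big[\mathcal E_\nu(X)\le C(\ln n)^3\varphi_m(n,s)\big]\ge1-1/n .$$

The choice $s=1$ gives a procedure which can be run indefinitely.

**Corollary 1.1.** *There is a recursive algorithm $(X_n)$, which uses $O(\ln^2n)$ bits at time $n$ and a bounded number of distance evaluations per observation, with the following property. For every $\nu$, almost surely, for all large $n$,*
$$\mathcal E_\nu(X_n)\le C(\ln n)^3\,n^{-\min\{1/2,\;2/(m+1)\}} .$$
*In particular $d(X_n,\mathcal M_p)\to0$ almost surely.*

No regularity of $\nu$ is assumed, and no parameter depends on $\nu$. On the circle, on surfaces and on $SO(3)$, the rate is that of the empirical $p$-mean, up to the logarithm.

### 1.3. The cases of projective spaces and spheres

Our main result is that both exponents in $\varphi_m$ are optimal. Let $\mathbb{RP}^m=\mathbb S^m/\pm$ carry its round metric.

**Theorem 1.2.** *Let $M=\mathbb{RP}^m$, $n\ge3$ and $S\ge1$. For every $(n,S)$-algorithm there is a measure $\nu$, whose density with respect to $\lambda$ takes values in $[1/2,3/2]$, such that*
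$$\mathbb E[\mathcal E_\nu(X)]\ge c(\ln n)^{-6}\varphi_m(n,S).$$

Consequently, on $\mathbb{RP}^m$ with $m\ge4$, the rate $n^{-1/2+o(1)}$ can be reached uniformly in $\nu$ with $n^{a+o(1)}$ bits if and only if
$$a\ge\frac{m(m-3)}{m^2+3}.$$
This threshold equals $4/19$ for $m=4$ and tends to $1$ as $m$ grows.

Arnaudon and Miclo [3, Section 1.4] expected the volume of small neighborhoods of the cut locus to matter for their algorithm. It turns out to matter for all algorithms. In $\mathbb{RP}^m$ the cut locus of a point is a hypersurface. On the sphere it is a single point, and the loss disappears.

**Theorem 1.3.** *Let $M=\mathbb S^m$, with $m\ge1$ arbitrary. For all $n\ge3$ there is an $(n,C\ln^2n)$-algorithm such that, for every $\nu$, we have $\mathcal E_\nu(X)\le C(\ln n)^3n^{-1/2}$ with probability at least $1-1/n$. Whatever its memory, every algorithm has expected excess at least $cn^{-1/2}$ for some $\nu$.*

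### 1.4. Discussion

When $\nu$ is supported by a small enough ball, the problem is essentially convex, and recursions of Robbins–Monro type converge at the parametric rate. See [1], and [4] for recent results on the largest such balls. Without this assumption, branch and bound methods apply to stored data [7]. Computing Fréchet means in certain quotient spaces is NP-hard when the dimension is part of the input [17]. Theorem 1.2 is of another kind: the dimension is fixed, and no complexity assumption is made.

The recursive methods designed for the global problem rest on simulated annealing. In [3] a jump process is proved to converge in probability on the circle, and is conjectured to do so on every compact manifold. A regularized variant is treated in general in [2]. These processes track Gibbs measures at a temperature of order $1/\ln t$, and their schedules require a bound on the critical depth of $U_p$. We do not study them here. A polynomial rate can already be had by testing the points of a grid one after the other, which gives about $n^{-2/(m+4)}$ for $p\ge2$. To our knowledge, neither the optimal rate nor any lower bound involving memory was known.

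Our algorithm combines three known devices: Heinrich's multilevel method for parametric integrals [11], penalization of noisy estimates in the spirit of [16], and importance sampling as used for coresets [14]. The geometric input is Lemma 3.1: few cut loci can pass close to a $p$-mean. The related problem of sketching $x\mapsto\sum_i|\langle x,y_i\rangle|$ for worst-case data in fixed dimension is studied in [15].

Two families of memory lower bounds are close to ours. Those of [6, 21, 22] are linear in the number of hypotheses, up to logarithms. They go through communication complexity and require strong independence properties, which our hypotheses lack. The method of Raz [19], extended in [9, 10], needs much less independence, but yields only some power of the number of hypotheses. We borrow from it the idea of truncating large likelihood ratios. The new points are to truncate on all dyadic time intervals, in the manner of the Rademacher–Menshov inequality, and the maximal inequality of Proposition 5.2.

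We have not optimized the logarithms, the dependence of the constants on $M$, or the running time for large $s$. For $m\ge4$, the exact trade-off on manifolds other than spheres and real projective spaces is left open.

Section 2 explains the exponents and gathers deviation inequalities. Section 3 studies the distance function near a $p$-mean. The upper bounds are proved in Section 4 and the lower bounds in Section 5. The Appendix contains the computations on projective space.

## 2. Principles behind the proofs

### 2.1. Heuristics for the exponents

This subsection is not used in the proofs. Take $p=2$ and aim at an accuracy $\varepsilon$. The function $U_2$ can be rebuilt from its second differences at all dyadic scales $r$.

A second difference of $d^2(\cdot,Y)$ at scale $r$ is usually of order $r^2$. It is of order $r$ when the cut locus of $Y$ passes by, and near a minimum this has probability $O(r)$. So the variance is $O(r^3)$, and $r^3/\varepsilon^2$ observations are needed. With memory $s$ one can treat simultaneously all the cells of a window of side $\rho=rs^{1/m}$. The scale $r$ therefore costs
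$$r^{3-m}/(s\varepsilon^2)$$
observations. This explains why dimension three is critical.

One can stop subdividing as soon as the observations whose cut locus meets the window fit in memory, that is, when $\rho r^3/\varepsilon^2\le s$. Eliminating $r$ gives $\varepsilon=\varphi_m(n,s)$.

Conversely, on $\mathbb{RP}^m$, a perturbation of $\lambda$ of height $\eta$ on the $r$-neighborhood of the cut locus of $x$ digs a well of depth $\eta r^2$ at $x$. There are $r^{-m}$ possible places for the well. We will show that they cannot be explored faster than above.

### 2.2. Deviation inequalities

Given a filtration, we write $\mathbb E_{t-1}$ and $\mathbb P_{t-1}$ for conditioning on the past at time $t-1$. Let $\xi_t$ be martingale differences with $|\xi_t|\le B$ and $\sum_t\mathbb E_{t-1}[\xi_t^2]\le\sigma^2$. The Bernstein–Freedman inequality [8] states that
$$\mathbb P\Big[\sum_t\xi_t\ge x\Big]\le\exp\Big(-\frac{x^2}{2\sigma^2+2Bx/3}\Big).\tag{2.1}$$
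For adapted events $E_t$ we have $\mathbb E_{t-1}[\exp(\mathbf 1_{E_t})]\le\exp(2\mathbb P_{t-1}[E_t])$. Hence
$$\mathbb P\Big[\sum_t\mathbf 1_{E_t}\ge2\sum_t\mathbb P_{t-1}[E_t]+x\Big]\le e^{-x}.\tag{2.2}$$

**Lemma 2.1.** *Let $\xi,\xi'$ be random variables with $|\xi|\le2\xi'\le2B$, and let $\bar\xi$ be the mean of $N$ independent copies of $\xi$. For $\gamma\in(0,1]$ and $\varepsilon>0$,*
$$\mathbb P\big[|\bar\xi-\mathbb E\xi|>\gamma\mathbb E\xi'+\varepsilon\big]\le2\exp\big(-N\gamma\varepsilon/(11B)\big).$$

*Proof.* Put $x=\gamma\mathbb E\xi'+\varepsilon$. Then $|\xi-\mathbb E\xi|\le4B$ and $\operatorname{Var}\xi\le4B\,\mathbb E\xi'\le4Bx/\gamma$. Apply (2.1) to $\pm(\xi-\mathbb E\xi)$ and use $x\ge\varepsilon$. ∎

## 3. Regularity near a p-mean

Choose finitely many smooth embeddings $\chi:[-1,2]^m\to M$ such that the sets $\chi([0,1]^m)$ cover $M$. They are bi-Lipschitz. For one of them, write
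$$f_y(x):=d^p(\chi(x),y),\qquad U:=U_p\circ\chi .$$
The functions $f_y$ are $C$-Lipschitz.

The squared distance on a compact manifold is uniformly semiconcave, by Toponogov's theorem (see [5, Section 3]). In the chart, this means that for all $x,y$ there is a vector $\xi$ such that, for all $x'$,
$$d^2(\chi(x'),y)\le d^2(\chi(x),y)+\xi\cdot(x'-x)+C|x'-x|^2 .$$
For $a\in(0,\operatorname{diam}M]$ and $b\in[0,\operatorname{diam}M]$ we have
$$b-a\le\frac{b^2-a^2}{2a},\qquad b^p\le a^p+pa^{p-1}(b-a)+C\frac{(b-a)^2}a .$$
The second bound follows from Taylor's formula if $|b-a|\le a/2$, and from the Lipschitz property otherwise. So whenever $\chi(x)\ne y$, there is a vector $\xi'$ such that, for all $x'$,
$$f_y(x')\le f_y(x)+\xi'\cdot(x'-x)+\frac{C|x'-x|^2}{d(\chi(x),y)}.\tag{3.1}$$

For a cube $Q\subset[0,1]^m$ with center $z$ and side $\rho$, define
$$\kappa_Q(y):=\frac\rho{\rho+d(\chi(z),y)},\qquad D_Q(y):=\sum_{\sigma\in\{\pm1\}^m}\big(f_y(z)-f_y(z+\rho\sigma)\big),$$
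$$\omega_Q(y):=\min\big\{1,\ \kappa_Q(y)+|D_Q(y)|/\rho\big\}\in(0,1].$$
The quantity $\omega_Q(y)$ measures how far $f_y$ is from being affine on $Q$.

**Lemma 3.1.** *(i) For every $y$ there is an affine function $P$ such that $f_y-P$ is $C\omega_Q(y)$-Lipschitz on $Q$.*

*(ii) If $Q$ contains a point $x^*$ with $\chi(x^*)\in\mathcal M_p$, then $\nu[\omega_Q]\le C\nu[\kappa_Q]$.*

*Proof.* Let $Q^+:=z+[-\rho,\rho]^m$. Call $y$ *near* if $d(\chi(z),y)\le(1+2\sqrt m\operatorname{Lip}\chi)\rho$, and *far* otherwise. For near $y$ we have $\kappa_Q(y)\ge c$. For far $y$, the distance from $y$ to $\chi(Q^+)$ is at least $\rho/(4\kappa_Q(y))$. By (3.1), the function
$$g:=f_y-C\kappa_Q(y)\rho^{-1}|\cdot-z|^2$$
is then concave on $Q^+$.

(i) If $y$ is near or if $\omega_Q(y)=1$, take $P=0$. Otherwise let $P$ be an affine majorant of $g$ on $Q^+$ with $P(z)=g(z)$. The function $P-g$ is convex and nonnegative, so its maximum on $Q^+$ is at most the sum of its values at the vertices. This sum equals
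$$\sum_\sigma\big(g(z)-g(z+\rho\sigma)\big)\le C\rho\,\omega_Q(y).$$
A convex function with values in $[0,H]$ on $Q^+$ is $2H/\rho$-Lipschitz on $Q$. Since $f_y-g$ is $C\kappa_Q(y)$-Lipschitz on $Q$, (i) follows.

(ii) Whenever $x\pm h\in Q^+$, we have
$$f_y(x+h)+f_y(x-h)-2f_y(x)\le C\rho\,\kappa_Q(y).\tag{3.2}$$
This comes from the Lipschitz bound for near $y$ and from concavity for far $y$. Taking $x=z$ gives $D_Q\ge-C\rho\kappa_Q$, so that $|D_Q|\le D_Q+C\rho\kappa_Q$. Since $U\ge U(x^*)$ everywhere,
$$\nu[D_Q]\le2^m\big(U(z)-U(x^*)\big)\le2^m\big(U(z)+U(2x^*-z)-2U(x^*)\big)\le C\rho\,\nu[\kappa_Q],$$
where the last step is (3.2) at $x=x^*$. ∎

The *children* of a cube are the $2^m$ cubes obtained by halving its sides. Let $I_q$ denote multiaffine interpolation at the vertices of a cube $q$. It preserves multiaffine functions, and for $x\in q$ the number $I_qg(x)$ is a convex combination of the values of $g$ at the vertices.

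Let $q\subset Q$ have side $r$. By Lemma 3.1(i), there is a constant $C_1$ such that
$$e_q(y):=C_1r\min\{\omega_q(y),\omega_Q(y)\}$$
satisfies, for every child $q'$ of $q$,
$$|f_y-I_qf_y|\le e_q(y)\ \text{ on }q,\qquad|I_{q'}f_y-I_qf_y|\le e_q(y)\ \text{ on }q'.\tag{3.3}$$

## 4. Proof of the upper bounds

By enlarging $C$ we may assume that $n$ is large. Since $\varphi_m(n,s)=n^{-1/2}$ for $s\ge n$, we may also assume $s\le n$. Let $k$ be the largest integer with $2^{km}\le s$, and set
$$\ell:=\ln n,\qquad L:=C_2\ell,\qquad\varepsilon:=\ell^2\varphi_m(n,s),\qquad\theta:=2^{k(m-1)/2}\varepsilon .$$
The constant $C_2$, and a constant $C_3$ below, will be chosen large. We have $\theta\le\ell^2\max\{n^{-1/(2m)},n^{-2/(m+1)}\}$, so that $n^{-1/2}\le\varepsilon\le\theta\le1$. Let $\Gamma$ be the grid in $[0,1]^m$ whose mesh is the largest power of $2$ not exceeding $1/n$.

### 4.1. Description of the algorithm

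The charts are treated one after the other. The algorithm attaches numerical *labels* to some points. It remembers the point with the smallest label met so far, and finally outputs its image in $M$.

A *window* is a dyadic cube $Q\subset[0,1]^m$. If its side is $\rho$, its *cells* are its $2^{km}$ dyadic subcubes $q$ of side $r:=2^{-k}\rho$. Put
$$w_Q(y):=\max_qr\kappa_q(y)\in(0,r],\qquad b(Q):=\nu[w_Q].$$
When $Q$ is visited, each of its cells carries a multiaffine function $F_q$, meant to approximate $I_qU$. Every step below reads fresh observations.

The first window is $[0,1]^m$. For its cells, $F_q$ is the average of $I_qf_Y$ over $\lceil L/\varepsilon^2\rceil$ observations. A visit to $Q$ goes as follows.

**Step 1.** Let $\hat b$ be $\theta$ plus the average of $w_Q(Y)$ over $\lceil Lr/\theta\rceil$ observations. Set $\gamma:=\varepsilon/\hat b\le1$ and $N:=\lceil Lr\hat b/\varepsilon^2\rceil$.

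**Step 2 (if $\hat b>3\theta$; we say that $Q$ is split).** Read $N$ observations. For every cell $q$ and every child $q'$ of $q$, let $F_{q'}$ be $F_q$ plus the average of
$$I_{q'}f_Y-I_qf_Y+\gamma e_q(Y).$$
Then visit the children of $Q$ in turn, depth first.

**Step 3 (if $\hat b\le3\theta$).** Read $N$ observations, and retain each of them independently with probability $\omega_Q(Y)$. Abandon $Q$ if more than $C_3Ls$ are retained. Otherwise, for every cell $q$, give each $x\in q\cap\Gamma$ the label
$$F_q(x)+\frac1N\sum_{Y\text{ retained}}\frac{f_Y(x)-I_qf_Y(x)+\gamma e_q(Y)}{\omega_Q(Y)} .$$

If the $n$ observations are exhausted before the end, the output is arbitrary.

Let us count the memory. Each observation is first replaced by a nearest point in a fixed $1/n$-net of $M$. This changes $U_p$ by at most $C/n$, so we may assume that $\nu$ is carried by the net. An observation then takes $C\ell$ bits. Summands and vertex values are rounded to multiples of $n^{-3}$, so each stored number also takes $C\ell$ bits.

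A split window has $r>\theta$. Hence all cells have side at least $1/n$, and the depth of the search is at most $C\ell$. We store $Cs$ numbers for each generation of the current branch, and at most $C_3Ls$ observations. The total is at most $Cs\ell^2$ bits.

### 4.2. Accuracy

For the analysis, let the procedure run on an infinite sample. Let $\mathcal G$ be the event that the initial functions satisfy $|F_q-I_qU|\le\varepsilon$ on $q\cap\Gamma$, and that at every visit:

- $(b(Q)+\theta)/2\le\hat b\le3(b(Q)+\theta)/2$;
- at each point of $\Gamma$ in the cube concerned, the quantity added to $F_q$ in Step 2 or 3 is within $\gamma\nu[e_q]+\varepsilon$ of its expectation (in Step 3, this quantity is defined even if $Q$ is abandoned);
- at most $2N\nu[\omega_Q]+L$ observations are retained in Step 3.

Given the past, each of these requirements fails with probability at most $2e^{-cL}$. For the initial one use (2.1), and for the last one use (2.2). For $\hat b$, use Lemma 2.1 with $\xi=\xi'=w_Q(Y)$ and $B=r$.

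For the remaining one, use Lemma 2.1 with $B=C_1r$. In Step 2 take $\xi'=e_q(Y)$, and in Step 3 take $\xi'=\mathbf 1_{\text{retained}}\,e_q(Y)/\omega_Q(Y)$. The hypothesis of the lemma follows from (3.3), and $N\gamma\varepsilon/r\ge L$. Rounding errors are absorbed by halving the additive tolerances.

There are at most $Cn^{2m}$ requirements. So $\mathbb P[\mathcal G]\ge1-1/n$ if $C_2$ is large. From now on we work on $\mathcal G$. Then
$$b(Q)>\theta\ \text{ and }\ \hat b\le3b(Q)\ \text{ in Step 2},\qquad b(Q)\le5\theta\ \text{ in Step 3}.\tag{4.1}$$

The expectations of the quantities added in Steps 2 and 3 are, respectively,
$$I_{q'}U-I_qU+\gamma\nu[e_q]\qquad\text{and}\qquad U-I_qU+\gamma\nu[e_q].$$
Summing along a branch, a label of $x$ equals $U(x)$ plus at most $C\ell$ errors. The initial error lies in $[-\varepsilon,\varepsilon]$, and each of the others lies in an interval $[-\varepsilon,\ \varepsilon+2\gamma\nu[e_q]]$. In particular,
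$$\text{every label of }x\text{ is at least }U(x)-C\ell\varepsilon.\tag{4.2}$$

Now take a chart and a point $x^*\in[0,1]^m$ with $\chi(x^*)\in\mathcal M_p$. Fix a nested chain of dyadic cubes containing $x^*$, one in each generation. Let $Q$ be a visited window in this chain, and let $q$ be its cell in the chain. Lemma 3.1(ii) gives $\nu[e_q]\le Cb(Q)$, and therefore $\gamma\nu[e_q]\le C\varepsilon$.

Let $Q$ be the last visited window in the chain. The triangle inequality gives $\kappa_Q\le C\rho r^{-2}w_Q$. By Lemma 3.1(ii) and (4.1), $\nu[\omega_Q]\le C\rho\theta/r^2$. Hence
$$N\nu[\omega_Q]\le1+\frac{3Lr\theta}{\varepsilon^2}\cdot\frac{C\rho\theta}{r^2}\le1+CL2^{km}\le CLs .$$
So $Q$ is not abandoned if $C_3$ is large. Its cell in the chain contains a point of $\Gamma$ within distance $\sqrt m/n$ of $x^*$. This point receives a label at most $\min U_p+C\ell\varepsilon$. Together with (4.2), this shows that the output has excess at most $C\ell\varepsilon$.

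### 4.3. Number of observations

It remains to check that at most $n$ observations are used on $\mathcal G$. The initialization, together with Steps 1 and 3 for the first window, costs at most $CL/\varepsilon^2$.

For a split window we have $r\ge b(Q)>\theta\ge\varepsilon$. So its Step 2, together with Steps 1 and 3 for its children, costs at most $CLr\,b(Q)/\varepsilon^2$.

Fix a generation, that is, fix $\rho$ and $r$. By (4.1) and Jensen's inequality,
$$\sum_{Q\text{ split}}b(Q)\le2\sum_Q\big(b(Q)-\theta/2\big)_+\le2\sup_y\sum_{Q:\,w_Q(y)>\theta/2}w_Q(y).\tag{4.3}$$
We have $w_Q(y)\le\min\{r,\ r^2/d(y,\chi(Q))\}$. So only the windows within distance $R_0:=\min\{\operatorname{diam}M,\,2r^2/\theta\}$ of $y$ contribute to the last sum. For $R\ge\rho$, at most $C(R/\rho)^m$ windows are within distance $R$ of $y$. Summing over dyadic values of $R$, we bound (4.3) by $Cr+C\ell r^2\rho^{-m}R_0^{m-1}$. The cost of the generation is thus at most
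$$\frac{C\ell^2}{\varepsilon^2}\Big(1+2^{-km}\,r^{3-m}\min\{1,r^2/\theta\}^{m-1}\Big).$$

If $m\le3$, the bracket is at most $2$, and the total cost is at most $C\ell^3\varepsilon^{-2}\le Cn/\ell$.

If $m\ge4$, the bracket is largest for $r^2=\theta$. The total cost is then at most
$$C\ell^3\varepsilon^{-2}\big(1+2^{-km}\theta^{(3-m)/2}\big)\le C\ell^3\Big(\varepsilon^{-2}+\varepsilon^{-\frac{m+1}2}s^{-\frac{m^2+3}{4m}}\Big)\le Cn/\ell .$$

In both cases this is less than $n$ for large $n$. Theorem 1.1 is proved. ∎

### 4.4. Proof of Corollary 1.1

For $s=1$, each window is its own cell and $\theta=\varepsilon$. Step 3 can then be replaced by giving each vertex $x$ of $Q$ the label $F_Q(x)$.

Indeed, (4.2) still holds, because $I_QU=U$ at the vertices. On the last window of the chain we have $|I_QU-U|\le\nu[e_Q]\le C\varepsilon$. So $F_Q\le\min U_p+C\ell\varepsilon$ at some point of $Q$, hence at some vertex. In this version no observation is retained, and each one enters a bounded number of distance evaluations.

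Run this algorithm on consecutive blocks of lengths $4,8,16,\dots$, and let $X_n$ be the output of the last block completed at time $n$. For large $n$, this block has length at least $n/4$. The failure probabilities are summable, and the Borel–Cantelli lemma concludes the proof. ∎

### 4.5. Extension to higher order on spheres

We now prove the first assertion of Theorem 1.3. Take $k=0$ and $\theta=\varepsilon=\ell^2n^{-1/2}$. Let $I_Q$ now denote tensor Lagrange interpolation of degree $m$ in each variable, at equally spaced nodes. For a window with center $z$ and side $r$, put
$$w_Q(y):=r\big(1+d(\chi(z),\{y,-y\})/r\big)^{-m}.$$

In normal coordinates $\xi$ at $y$ and at $-y$, the function $d^p(\cdot,y)$ is $|\xi|^p$ and $(\pi-|\xi|)^p$, respectively. So the derivatives of order $m+1$ of $f_y$ at $x$ are bounded by $Cd(\chi(x),\{y,-y\})^{-m}$. By Taylor's formula, or by the Lipschitz bound if $\chi(z)$ is within $Cr$ of $\pm y$, the function $f_y$ is within $Cw_Q(y)$ of a polynomial of degree $m$ on $Q$. The operators $I_Q$ preserve such polynomials and are uniformly bounded in the supremum norm. Hence (3.3) holds with $e_Q:=Cw_Q$.

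Keep Steps 1 and 2, with polynomials $F_Q$. In Step 3, give each $x\in Q\cap\Gamma$ the label $F_Q(x)$. Now $\nu[e_Q]=Cb(Q)$ for *every* window. So on $\mathcal G$ each error along a branch is $O(\varepsilon)$, and $|U-I_QU|\le C\varepsilon$ in Step 3. All labels are therefore within $C\ell\varepsilon$ of $U$.

Finally, in each generation $\sum_Qw_Q(y)\le C\ell r$. As in Section 4.3, the total cost is at most $C\ell^3\varepsilon^{-2}\le n$. ∎

## 5. Proof of the lower bounds

### 5.1. Perturbations of the uniform measure

Let $M$ be a sphere or a real projective space. By homogeneity, $\int d^p(\cdot,y)\lambda(dy)$ is constant. For $\nu=(1+\eta h)\lambda$, the function $U_p$ is thus a constant plus $\eta W_h$, where
$$W_h(x):=\int d^p(x,y)h(y)\,\lambda(dy).$$
We first record the classical two-point bound of Le Cam. It gives the second assertion of Theorem 1.3.

**Lemma 5.1.** *Every estimator based on $n$ observations has expected excess at least $cn^{-1/2}$ for some $\nu$ with density in $[1/2,3/2]$.*

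*Proof.* Let $h=\mathbf 1_B-\lambda(B)$, where the ball $B$ is so small that $W_h$ is not constant. Let $\nu_\pm=(1\pm h/(4\sqrt n))\lambda$. At every point, $\mathcal E_{\nu_+}+\mathcal E_{\nu_-}=\operatorname{osc}(W_h)/(4\sqrt n)$.

The $\chi^2$-divergence of $\nu_\pm^{\otimes n}$ from $\lambda^{\otimes n}$ is at most $e^{1/16}-1$. So these two laws have a common part of mass at least $1/2$. The sum of the two expected excesses is therefore at least $\operatorname{osc}(W_h)/(8\sqrt n)$. ∎

This proves Theorem 1.2 when $m\le3$, when $S\ge n$, and when $n$ is bounded. The other cases use the following family, constructed in the Appendix.

**Proposition 5.1.** *Let $M=\mathbb{RP}^m$ with $m\ge3$. For all small $r>0$, there are functions $h_1,\dots,h_K$, with $cr^{-m}\le K\le Cr^{-m}$, such that:*

*(a) $|h_i|\le1$ and $\lambda[h_i]=0$;*

*(b) $\lambda[(\sum_ia_ih_i)^2]\le Cr\sum_ia_i^2$ for all $a\in\mathbb R^K$;*

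*(c) $\lambda[(\sum_{i\in A}|h_i|)^{m+1}]\le Cr|A|^m$ for all $A\subset\{1,\dots,K\}$;*

*(d) the sets $\mathcal N_i:=\{W_{h_i}\le\min W_{h_i}+cr^2\}$ are pairwise disjoint.*

From now on $M=\mathbb{RP}^m$, $m\ge4$, $S\le n$ and $n$ is large. By adding idle steps, which at most doubles $n$, we assume $n=2^J$. Set
$$\ell:=\ln n,\qquad u:=S+\ell,\qquad r:=c_0\,(nu^{1/m})^{-1/(m+1)},$$
where the small constant $c_0$ is chosen at the end. For large $n$ we have $u\le2n$ and $K\le n^2$.

### 5.2. A maximal inequality

For $z\in[-1,1]^K$ and a nonempty set $A\subset\{1,\dots,K\}$, write $z(A)$ for the mean of the $z_i$ over $i\in A$. Write $|z|$ for the vector $(|z_i|)_i$.

The next lemma holds for all sets $A$ at once. Its proof adapts the sampling argument behind the margin bounds of [20], which goes back to Maurey.

**Lemma 5.2.** *Let $(Z_t)_{t\le N}$, with $N\le n$, be an adapted process in $[-1,1]^K$, and let $0<\alpha\le\beta\le1$. With probability at least $1-n^{-4}$, for every nonempty $A$,*
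$$\#\big\{t:\ |Z_t(A)|\ge\alpha,\ |Z_t|(A)\le\beta\big\}\le8\sum_t\mathbb P_{t-1}\big[|Z_t(A)|\ge\alpha/2\big]+C\ell^2\beta/\alpha^2 .$$

*Proof.* Let $j:=\lceil C'\ell\beta/\alpha^2\rceil$, with $C'$ a large universal constant. For $\iota\in\{1,\dots,K\}^j$, put
$$E_\iota:=\Big\{z:\ \Big|\frac1j\sum_lz_{\iota_l}\Big|\ge\frac{3\alpha}4,\quad\frac1j\sum_l|z_{\iota_l}|\le2\beta\Big\}.$$
By (2.2) and a union bound, with probability at least $1-n^{-4}$, every $\iota$ satisfies
$$\sum_t\mathbf 1_{E_\iota}(Z_t)\le2\sum_t\mathbb P_{t-1}[Z_t\in E_\iota]+j\ln K+4\ell.\tag{5.1}$$
Given $A$, let $\psi(z)$ be the probability that $z\in E_\iota$ when $\iota$ is uniform on $A^j$. The variance of $z_{\iota_1}$ is at most $|z|(A)$.

If $|z(A)|\ge\alpha$ and $|z|(A)\le\beta$, the inequalities of Chebyshev and Markov give $\psi(z)\ge1-1/4-1/2=1/4$.

If $|z(A)|<\alpha/2$, then $\psi(z)\le1/n$. Indeed, when $|z|(A)\le4\beta$, the first condition in $E_\iota$ has probability at most $2\exp(-cj\alpha^2/\beta)$, by (2.1). When $|z|(A)>4\beta$, the second has probability at most $\exp(-j\beta/2)$, by Chernoff's bound, and $\beta\ge\alpha^2/\beta$.

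It remains to average (5.1) over $\iota\in A^j$. ∎

**Proposition 5.2.** *Let $N\le n$. Suppose that $(Y_t)_{t\le N}$ is adapted, that $Y_t$ has law $\lambda$ given the past, and that the weights $g^i_t\in[0,1]$ are predictable. Put $Z_t:=(g_t^ih_i(Y_t))_i$. Let $\mathcal A$ be a deterministic family of at most $e^u$ sets, each of cardinality at least $Nru^{1/m}$. Then, with probability at least $1-n^{-3}$,*
$$\forall A\in\mathcal A,\qquad\sum_{t\le N}Z_t(A)\le T:=C_4\,\ell^4u^{\frac{m-1}{2m}},$$
*where $C_4\ge1$ depends only on $m$ and $p$.*

*Proof.* Put $\zeta:=u^{-1/m}$ and $\tau:=\sqrt{\zeta/u}\ge1/(2n)$. Note that
$$u\zeta=\zeta^{1-m}=u^{(m-1)/m}\ge1.$$
For $A\in\mathcal A$, write $\xi_t=Z_t(A)$ and $\xi_t^*=|Z_t|(A)\ge|\xi_t|$. By Proposition 5.1(a)–(c), the $\xi_t$ are martingale differences, and
$$\sum_t\mathbb E_{t-1}[\xi_t^2]\le\frac{CNr}{|A|}\le C\zeta,\qquad\sum_t\mathbb E_{t-1}\big[(\xi_t^*)^{m+1}\big]\le\frac{CNr}{|A|}\le C\zeta.\tag{5.2}$$

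*Small increments.* Since $\xi_t$ is centered,
$$\sum_t\big|\mathbb E_{t-1}[\xi_t\mathbf 1_{|\xi_t|\le\tau}]\big|\le\tau^{-1}\sum_t\mathbb E_{t-1}[\xi_t^2]\le C\sqrt{u\zeta}.$$
Also $\sum_t\mathbb P_{t-1}[|\xi_t|>\tau]\le C\zeta/\tau^2=Cu$. By (2.1) and (2.2), outside an event of probability $2e^{-6u}$,
$$\sum_t\xi_t\mathbf 1_{|\xi_t|\le\tau}\le C\sqrt{u\zeta},\qquad\#\{t:|\xi_t|>\tau\}\le Cu.\tag{5.3}$$
So (5.3) holds for all $A\in\mathcal A$ with probability at least $1-2n^{-5}$.

*Large increments.* Sort the times with $|\xi_t|>\tau$ into the classes
$$\alpha<|\xi_t|\le2\alpha,\qquad\beta/2<\xi_t^*\le\beta,$$
where $\alpha,\beta$ are powers of $2$ with $\tau/2<\alpha<\beta\le1$. There are at most $C\ell^2$ classes.

For each class, apply Lemma 5.2 to $(Z_t)$ with the parameters $(\alpha,\beta)$, and to $(|Z_t|)$ with the parameters $(\beta/2,\beta)$. Combine this with (5.2), Markov's inequality and (5.3). Outside a further event of probability $C\ell^2n^{-4}$, for all $A\in\mathcal A$, the size $H$ of each class satisfies
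$$H\le Cu,\qquad\alpha^2H\le C(\zeta+\ell^2\beta),\qquad H\le C\big(\zeta\beta^{-m-1}+\ell^2/\beta\big).$$
If $\beta\le\zeta$, the product of the first two bounds gives $(\alpha H)^2\le C\ell^2u\zeta$. If $\beta>\zeta$, the product of the last two gives
$$(\alpha H)^2\le C\ell^2(\zeta^{1-m}+\ell^2)\le C\ell^4u\zeta.$$
So each class contributes at most $2\alpha H\le C\ell^2\sqrt{u\zeta}$ to the sum. Adding the classes and (5.3) gives the result. ∎

### 5.3. Truncation along dyadic intervals

Fix an $(n,S)$-algorithm, and put
$$\delta:=1/J,\qquad\eta:=\delta/(6T),\qquad\nu_i:=(1+\eta h_i)\lambda .$$
In this subsection, $\mathbb P$ and $\mathbb E$ refer to observations with law $\lambda$. For an integer interval $I=(a,b]$, let $P_I$ be the transition matrix from $V_a$ to $V_b$ under $\lambda$, and let $P_I^i$ be that under $\nu_i$. Inequalities and minima between matrices are taken entry by entry.

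We define nonnegative matrices $R_I^i$ for the dyadic intervals $I\subset(0,n]$. If $|I|=1$, put $R^i_I:=P^i_I$. If $I$ has left half $I'$ and right half $I''$, put
$$\widetilde R^i_I:=R^i_{I'}R^i_{I''},\qquad R^i_I:=\min\{\widetilde R^i_I,\ (1+\delta)P_I\}.$$
Since $\eta\le\delta$, induction gives
$$R^i_I\le P^i_I,\qquad R^i_I\le(1+\delta)P_I,\qquad\widetilde R^i_I\le(1+\delta)^2P_I.\tag{5.4}$$
Thus $R_I^i$ describes a part of the behavior under $\nu_i$ which is nearly dominated by the behavior under $\lambda$. We will show that, for most $i$, it has most of the mass.

For a dyadic interval $I=(a,b]$, let $\varrho^i_I:=R^i_I(V_a,V_b)/P_I(V_a,V_b)\le1+\delta$. For $t\in I$, let $G^i_{I,t}$ be the product of the variables $\varrho^i$ over the maximal dyadic intervals which partition $(a,t-1]$. There are at most $J$ factors, so $0\le G^i_{I,t}\le3$. This variable is known at time $t-1$. Define
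$$\Delta^i_I(v,v'):=\eta\,\mathbb E\Big[\mathbf 1_{V_b=v'}\sum_{t\in I}G^i_{I,t}\,h_i(Y_t)\ \Big|\ V_a=v\Big],$$
where the conditioning means that the algorithm is started from $v$ at time $a$.

**Lemma 5.3.** *We have $R^i_I-P_I\le\Delta^i_I$. If $|I|\ge2$, we also have $\widetilde R^i_I-P_I\le\Delta^i_I$.*

*Proof.* For $|I|=1$ there is equality. Otherwise, $G^i_{I,t}=G^i_{I',t}$ for $t\in I'$, and $G^i_{I,t}=\varrho^i_{I'}G^i_{I'',t}$ for $t\in I''$. The Markov property gives
$$\Delta^i_I=\Delta^i_{I'}P_{I''}+R^i_{I'}\Delta^i_{I''}.$$
On the other hand,
$$\widetilde R^i_I-P_I=(R^i_{I'}-P_{I'})P_{I''}+R^i_{I'}(R^i_{I''}-P_{I''}).$$
The matrices $P_{I''}$ and $R^i_{I'}$ are nonnegative, and $R_I^i\le\widetilde R_I^i$. The result follows by induction. ∎

For $|I|\ge2$, consider the set of truncated hypotheses,
$$A_I(v,v'):=\{i:\ \widetilde R^i_I(v,v')>(1+\delta)P_I(v,v')\}.$$
The bound on the memory is used only in the next lemma.

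**Lemma 5.4.** *For every state $v$,*
$$\sum_{v'}P_I(v,v')\,|A_I(v,v')|\le|I|\,ru^{1/m}+Kn^{-2}.$$

*Proof.* Let $\mathcal B$ be the set of states $v'$ with $|A_I(v,v')|>|I|ru^{1/m}$, and let $\pi:=P_I(v,\mathcal B)$. It suffices to show that $\pi\le n^{-2}$.

Start the algorithm from $v$ at time $a$, and define $Z_t$ with the weights $g^i_t=G^i_{I,t}/3$. For $v'\in\mathcal B$, averaging Lemma 5.3 over $i\in A_I(v,v')$ gives
$$\delta P_I(v,v')\le3\eta\,\mathbb E\Big[\mathbf 1_{V_b=v'}\sum_{t\in I}Z_t\big(A_I(v,v')\big)\Big].$$
The sets $A_I(v,v')$, for $v'\in\mathcal B$, form a deterministic family of at most $2^S\le e^u$ sets. So Proposition 5.2 applies. The sum over $t$ is always at most $n$. Adding the inequalities over $v'\in\mathcal B$, we get
$$\delta\pi\le3\eta\,(T\pi+n^{-2})\le\delta\pi/2+\delta n^{-2}/2 .$$
Hence $\pi\le n^{-2}$. ∎

### 5.4. End of the proof of Theorem 1.2

Let $\mathbf 1$ denote the constant function on $\mathcal V$. For $|I|=1$ we have $R^i_I\mathbf 1=\mathbf 1$. Otherwise,
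$$\mathbf 1-R^i_I\mathbf 1=(\mathbf 1-R^i_{I'}\mathbf 1)+R^i_{I'}(\mathbf 1-R^i_{I''}\mathbf 1)+(\widetilde R^i_I-R^i_I)\mathbf 1 .$$
Iterate this identity from $(0,n]$. The term $(\widetilde R^i_I-R^i_I)\mathbf 1$ of an interval $I=(a,b]$ is then multiplied on the left by the matrices $R^i$ of the maximal dyadic intervals which partition $(0,a]$. By (5.4), their product is at most $3P_{(0,a]}$. Also by (5.4),
$$(\widetilde R^i_I-R^i_I)(v,v')\le2\delta\,P_I(v,v')\,\mathbf 1_{i\in A_I(v,v')}.$$
There are $n-1$ dyadic intervals with $|I|\ge2$, and their total length is $Jn$. By Lemma 5.4, the lost masses $\mu_i:=1-R^i_{(0,n]}\mathbf 1(V_0)$ satisfy
$$\frac1K\sum_i\mu_i\le6\delta\sum_I\Big(\frac{|I|ru^{1/m}}K+n^{-2}\Big)\le\frac{6nru^{1/m}}K+\frac6n\le Cc_0^{m+1}+\frac6n .$$

Let $\mathbb P_i$ refer to observations with law $\nu_i$. The first two inequalities in (5.4) give
$$\mathbb P_i[X\in\mathcal N_i]\le2\,\mathbb P[X\in\mathcal N_i]+\mu_i.$$
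The sets $\mathcal N_i$ are disjoint. So, for $c_0$ small and $n$ large,
$$\frac1K\sum_i\mathbb P_i[X\in\mathcal N_i]\le\frac2K+Cc_0^{m+1}+\frac6n\le\frac12 .$$
Choose $i$ with $\mathbb P_i[X\notin\mathcal N_i]\ge1/2$. Outside $\mathcal N_i$ we have $\mathcal E_{\nu_i}\ge c\eta r^2$. The expected excess under $\nu_i$ is therefore at least
$$c\,\ell^{-5}u^{-\frac{m-1}{2m}}(nu^{1/m})^{-\frac2{m+1}}=c\,\ell^{-5}n^{-\frac2{m+1}}u^{-\frac{m^2+3}{2m(m+1)}} .$$
Finally, $u\le2\ell S$ and $\frac{m^2+3}{2m(m+1)}\le1$. Together with Lemma 5.1, this proves Theorem 1.2. ∎

## Appendix: Computations on projective space

We prove Proposition 5.1. Functions on $\mathbb{RP}^m$ are identified with even functions on $\mathbb S^m$, and $d(x,y)=\arccos|\langle x,y\rangle|$.

Choose a smooth even function $H_0$, supported in $(-1,1)$, with $H_0^{(2m-2)}(0)>0$. Scale it so that $H:=H_0^{(2m)}$ satisfies $|H|\le1/2$. For $x\in\mathbb S^m$, put
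$$h_x(y):=H(t/r)\,(1-t^2)^{-(m-2)/2},\qquad t=\langle x,y\rangle .$$
Let $\Lambda>8$ be a constant, to be fixed in the proof of (d). Let $\xi_1,\dots,\xi_K$ be the points of $\Lambda r\mathbb Z^m$ in the unit ball. Set
$$x_i:=(\xi_i,1)/\sqrt{1+|\xi_i|^2},\qquad h_i:=h_{x_i}.$$
Then $K$ is of order $r^{-m}$. Computing the norm of $x_i\wedge x_j$ gives
$$\sin d(x_i,x_j)\ge|\xi_i-\xi_j|/2.\tag{A.1}$$

**Proof of (a).** Under $\lambda$, the variable $t$ has density $c_m(1-t^2)^{(m-2)/2}$, and $\int H=0$. The bound $|h_x|\le1$ holds for small $r$.

**Proof of (b).** Clearly $\lambda[h_i^2]\le Cr$. For $i\ne j$, let $\alpha=d(x_i,x_j)$, so that $\sin\alpha\ge4r$. The pair $(t,t')=(\langle x_i,y\rangle,\langle x_j,y\rangle)$ has density
$$\frac{c'_m}{\sin\alpha}\Big(1-\frac{t^2-2tt'\cos\alpha+t'^2}{\sin^2\alpha}\Big)^{(m-3)/2}$$
where the bracket is positive. On $[-r,r]^2$ the bracket is at least $3/4$.

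Let $\Psi$ be this density multiplied by $[(1-t^2)(1-t'^2)]^{-(m-2)/2}$. On $[-r,r]^2$ we have $|\partial_t^{2m}\Psi|\le C(\sin\alpha)^{-2m-1}$. Integrating by parts $2m$ times in $t$,
$$|\lambda[h_ih_j]|=r^{2m}\Big|\iint H_0(t/r)H(t'/r)\,\partial_t^{2m}\Psi\,dt\,dt'\Big|\le Cr\Big(\frac r{\sin\alpha}\Big)^{2m+1}.$$
By (A.1), it follows that $\sum_j|\lambda[h_ih_j]|\le Cr$ for every $i$. This bounds the operator norm of the Gram matrix.

**Proof of (c).** For a function $g$ on $\mathbb R^m$, let $\mathcal Rg(\omega,\tau)$ be its integral over the hyperplane $\{\xi:\omega\cdot\xi=\tau\}$. Oberlin and Stein [18] proved that
$$\|\mathcal Rg\|_{L^{m+1}(\mathbb S^{m-1}\times\mathbb R)}\le C\|g\|_{L^{(m+1)/m}(\mathbb R^m)}.\tag{A.2}$$

Write $y=(\omega\cos\vartheta,-\sin\vartheta)$, with $\omega\in\mathbb S^{m-1}$ and $|\vartheta|<\pi/2$, and put $\tau=\tan\vartheta$. Then $\lambda(dy)\le C\,d\omega\,d\tau$.

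If $h_i(y)\ne0$, then $|\omega\cdot\xi_i\cos\vartheta-\sin\vartheta|\le\sqrt2\,r$. For small $r$ this forces $\cos\vartheta\ge1/2$, hence $|\omega\cdot\xi_i-\tau|\le3r$. The hyperplane $(\omega,\tau)$ then meets the ball $B(\xi_i,4r)$ in a set of area at least $cr^{m-1}$.

These balls are disjoint. If $E$ is their union over $i\in A$, we obtain
$$\sum_{i\in A}|h_i(y)|\le Cr^{1-m}\,\mathcal R\mathbf 1_E(\omega,\tau).$$
By (A.2), the moment of order $m+1$ of the left-hand side is at most $Cr^{1-m^2}(r^m|A|)^m=Cr|A|^m$.

**Proof of (d).** Fix $x$ and $z$, and let $\omega$ be uniform on the unit sphere of $x^\perp$. We have
$$W_{h_x}(z)=c_m\int H(t/r)\,\Phi(t)\,dt,\qquad\Phi(t):=\mathbb E\,d^p\big(z,\ tx+\sqrt{1-t^2}\,\omega\big).$$

For $z=x$, we have $\Phi(t)=(\pi/2)^p-p(\pi/2)^{p-1}|t|+O(t^2)$. Moreover $\int H(t)|t|\,dt=2H_0^{(2m-2)}(0)>0$. So there is $c_1>0$ such that, for small $r$,
$$W_{h_x}(x)\le-2c_1r^2.\tag{A.3}$$

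Now let $\alpha=d(x,z)>0$. We claim that, for $|t|\le r$,
$$|\Phi(t)+\Phi(-t)-2\Phi(0)|\le Ct^2/\sin\alpha.\tag{A.4}$$
The points $\pm tx+\sqrt{1-t^2}\,\omega$ are the ends of a geodesic arc with midpoint $\omega$ and half-length at most $2|t|$. The function $d^p(z,\cdot)$ is Lipschitz. Away from $z^\perp$ and $\pm z$ it is smooth, with Hessian bounded by $C/d(z,\cdot)$.

Write $\langle z,\omega\rangle=\omega_1\sin\alpha$. The density of $\omega_1$ is proportional to $(1-\omega_1^2)^{(m-3)/2}$, which is bounded since $m\ge3$. So the event $|\langle z,\omega\rangle|\le2|t|$ has probability at most $C|t|/\sin\alpha$. On this event, the second difference along the arc is at most $C|t|$ in absolute value.

Outside this event the arc avoids $z^\perp$, and the second difference is at most $Ct^2/d(z,\omega)$ in absolute value. This follows from the Hessian bound if $d(z,\omega)\ge4|t|$, and from the Lipschitz bound otherwise. Finally $d(z,\omega)\ge\sqrt{1-\omega_1^2}$, whose inverse has finite expectation for $m\ge3$. This proves (A.4).

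Since $H$ is even and has zero integral, (A.4) gives $|W_{h_x}(z)|\le Cr^3/\sin\alpha$. By (A.3), the set $\{W_{h_x}\le\min W_{h_x}+c_1r^2\}$ is therefore contained in a ball of radius $Cr$ around $x$, where $C$ does not depend on $\Lambda$. By (A.1), the balls around the points $x_i$ are disjoint if $\Lambda$ is large. ∎
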